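\documentclass[a4paper]{amsart}
\numberwithin{equation}{section}

\usepackage{amsmath, amssymb, amsthm, mathtools, tikz-cd, enumitem}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CCC}{\mathscr{C}}
\newcommand{\DDD}{\mathscr{D}}
\newcommand{\FFF}{\mathscr{F}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\Alg}{\mathscr{A}\mathrm{lg}}
\newcommand{\Poly}{\mathscr{P}\mathrm{oly}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
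\newtheorem{Def}{Definition}[subsection]
\newtheorem{Rem}[Def]{Remark}

\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem*{MainThm}{Theorem \ref{Thm:Equiv}}

\title[Graded algebras and $\G_m$-actions]{Graded algebras and $\G_m$-actions in derived algebraic geometry: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We give a short proof of Hekking's theorem that, over any derived scheme $S$, quasi-coherent $\Z$-graded algebras are equivalent to $\G_{m,S}$-schemes affine over $S$. We write down the functor and its inverse by means of the homogeneous bar construction of $\G_m$. That they are inverse is then checked on homotopy groups, with the argument used for discrete rings. No spectral sequence, monadicity theorem or description of quasi-coherent modules on $B\G_m$ is needed. We end with the representability of projective spectra and of deformation spaces.
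\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
To grade a commutative ring is to let $\G_m$ act on its spectrum. This dictionary turns a projective spectrum into a quotient, and it extracts the Rees algebra of an ideal from the deformation to the normal cone.

The dictionary was carried over to derived algebraic geometry by Hekking in \cite{HekkingGraded}, where it is the first main result and underlies the construction of derived blow-ups. Our aim is to show that it admits nearly the same proof as the classical statement.

\subsection{Graded algebras}
\label{Par:Classical}
Let $A$ be a discrete ring with a coaction $\sigma: A \to A[t^{\pm 1}]$. One has to see that every $a \in A$ is a finite sum of homogeneous elements. Write $\sigma(a) = \sum_e a_e t^e$. This sum is finite, and $\sigma(a_e) = a_et^e$ by coassociativity. So $a$ and $\sum_e a_e$ have the same image under $\sigma$. They are equal, because the counit is a retraction of $\sigma$. See \cite[Exp.\ I, \S 4.7.3]{SGA3}, or \cite[\S 2.3]{IshizukaDerived} for this form of the argument.

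The derived statement is \cite[Thm.\ 4.6.2]{HekkingGraded}. We prove it with the same definitions and in the same generality.

\begin{MainThm}
	For every derived scheme $S$, the $\infty$-category of quasi-coherent, $\Z$-graded $\OO_S$-algebras is contravariantly equivalent to the $\infty$-category of $\G_{m,S}$-schemes affine over $S$. The equivalence is natural in $S$.
\end{MainThm}

\subsection{The problem in the derived setting}
A derived coaction is a homotopy-coherent cosimplicial diagram, and its homogeneous pieces are totalizations rather than equalizers. This causes two difficulties. The pieces must be assembled coherently into a graded ring, and totalizations need not commute with the infinite direct sum of the pieces.

In \cite[\S 4]{HekkingGraded}, the functor from gradings to coactions is a left Kan extension, and its right adjoint comes from the adjoint functor theorem. Equivariant mapping spaces are computed as limits over the twisted arrow category of $\bDelta$. Full faithfulness then follows from a Bousfield--Kan spectral sequence and an explicit chain homotopy. A further argument, with graded algebras on $B\G_m$, shows that the right adjoint is conservative.

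A second route is through the Barr--Beck--Lurie theorem. Moulinos took it for modules in \cite[\S 4]{MoulinosGeometry}. He shows that forgetting the grading is comonadic, using retracts of split cosimplicial objects, and then compares with the cosimplicial category that computes modules on $B\G_m$ through the descent criterion \cite[Cor.\ 4.7.5.3]{LurieHA}. For algebras, comonadicity is used by Ben-Bassat--Hekking in \cite{BenBassatBlowups} and by Sahai in \cite[\S\S 3--4]{SahaiDerived}. These works also cover nonconnective algebras, which we do not consider. On this route one has to verify the hypotheses of the monadicity theorem, and also to identify the resulting coalgebras coherently with the geometric actions.

We deal with the first difficulty by using one discrete cosimplicial graded ring,
\begin{align*}
	L^n = \Z[u_0^{\pm 1},\dots,u_n^{\pm 1}], \qquad \deg u_i = -1,
\end{align*}
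whose degree-zero part $C$ is the ring of functions on the nerve of $\G_m$. The two functors are
\begin{align*}
	\Phi(B) = (B \otimes L)_0 \qquad \text{and} \qquad \Psi(A) = \lim_{\bDelta} (A \otimes_C L),
\end{align*}
and they are adjoint by construction. Since $\Phi$ is visibly conservative, only the counit needs attention. There the second difficulty appears, and the argument of \S \ref{Par:Classical} removes it: an element of a homotopy group of a direct sum has finite support, and the coaction is injective on homotopy groups.

The ingredients are all classical. The ring $L$ is the homogeneous bar construction. Lemma \ref{Lem:Unit} is the usual description of a graded ring with a unit of degree $\pm 1$, which appears for localizations in \cite[\S 2.7]{HekkingGraded}. Shifting a cosimplicial object is the standard device of faithfully flat descent, and projection onto summands is also used in \cite{MoulinosGeometry}. Our contribution is the observation that these ingredients suffice.

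\subsection{Conventions}
\label{Par:Conv}
From now on, categories are $\infty$-categories, rings are simplicial commutative rings, and schemes and tensor products are derived. We write $\Alg$ for the category of rings, and $\CCC(x,y)$ for mapping spaces in $\CCC$. For a scheme $S$ we put $\Alg(S) \coloneqq \lim_{\Spec R \to S} \Alg_R$. As usual, the relative spectrum identifies $\Alg(S)^\op$ with the category of schemes affine over $S$.

On algebras, subscripts denote homogeneous degrees and superscripts denote cosimplicial levels. An object and the constant cosimplicial object on it get the same name. Limits of connective modules are taken in the category of connective modules.

For a small category $\CCC$ with finite coproducts, $\PPP_\Sigma(\CCC)$ is the category of presheaves of spaces on $\CCC$ that send finite coproducts to products. Beyond the basic calculus of limits and adjunctions, Theorem \ref{Thm:Equiv} rests on two facts.
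\begin{enumerate}[label=(F\arabic*)]
	\item \label{F:Sifted} The category $\PPP_\Sigma(\CCC)$ is presentable, its limits and sifted colimits are computed pointwise, and $\CCC \to \PPP_\Sigma(\CCC)$ preserves finite coproducts. For $\DDD$ cocomplete, restriction identifies functors $\PPP_\Sigma(\CCC) \to \DDD$ that preserve sifted colimits with functors $\CCC \to \DDD$. Such a functor preserves all colimits if and only if its restriction preserves finite coproducts \cite[Prop.\ 5.5.8.10, Prop.\ 5.5.8.15]{LurieHTT}.
	\item \label{F:Shift} For a cosimplicial object $E$, let $E^+$ be the cosimplicial object $[n] \mapsto E([n] \sqcup \{\infty\}) = E^{n+1}$, where $\infty$ is a new largest element. Then the cone $\kappa: E^0 \to E^+$ induced by the vertex $\infty$ is limiting \cite[Lem.\ 6.1.3.17]{LurieHTT}.
\end{enumerate}

\subsection{Summary}
In \S \ref{Sec:Graded} and \S \ref{Sec:Equivariant} we recall the two categories to be compared. The proof of Theorem \ref{Thm:Equiv} is in \S \ref{Sec:Proof}.

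Section \ref{Sec:Rep} is a complement, which is not used in that proof. It gives brief proofs, based on known ideas, of the two representability theorems of \cite{HekkingGraded}. We do not revisit the comparison of blow-ups with virtual Cartier divisors in \cite[\S 7]{HekkingGraded}.

\section{$\Z$-graded algebras}
\label{Sec:Graded}
The definitions in this section are those of \cite[\S 2]{HekkingGraded}.

\subsection{Graded rings}
Let $\Poly^\Z$ be the 1-category of $\Z$-graded polynomial rings over $\Z$ on finitely many homogeneous variables. The category of \textit{graded rings} is $\Alg^\Z \coloneqq \PPP_\Sigma(\Poly^\Z)$. Its discrete objects are the classical graded rings, and we write its coproduct as $\otimes$.

By \ref{F:Sifted}, taking the piece of degree $d$ extends from $\Poly^\Z$ to a functor $B \mapsto B_d$ from $\Alg^\Z$ to connective $\Z$-modules. The underlying space of $B_d$ is the value of the presheaf $B$ on $\Z[x]$ with $\deg x = d$. Hence these functors preserve limits and jointly detect equivalences. Multiplication gives a natural equivalence
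\begin{equation}
	\label{Eq:Kunneth}
	\bigoplus\nolimits_{e \in \Z} B_e \otimes B'_{d-e} \simeq (B \otimes B')_d,
\end{equation}
since it does so on $\Poly^\Z$ and both sides preserve sifted colimits in each variable.

Restricting a presheaf to polynomial rings with all variables in degree $0$ gives a functor $(-)_0: \Alg^\Z \to \Alg$. Its left adjoint places a ring in degree $0$, and we always regard rings as graded in this way.

\begin{Def}
	For a ring $R$ and a scheme $S$, the categories of \textit{graded $R$-algebras} and of \textit{graded, quasi-coherent $\OO_S$-algebras} are
	\begin{align*}
		\Alg^\Z_R \coloneqq (\Alg^\Z)_{R/} \qquad \text{and} \qquad \Alg^\Z(S) \coloneqq \lim_{\Spec R \to S} \Alg^\Z_R,
	\end{align*}
	where the transition functors are given by base change.
\end{Def}

\subsection{Laurent polynomials}
Grade $\Z[u^{\pm 1}]$ by $\deg u = -1$, and put $B[u^{\pm 1}] \coloneqq B \otimes \Z[u^{\pm 1}]$ for a graded ring $B$. By (\ref{Eq:Kunneth}) we have, naturally in $B$,
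\begin{equation}
	\label{Eq:Sum}
	B[u^{\pm 1}]_0 \simeq \bigoplus\nolimits_{e \in \Z} B_e u^e.
\end{equation}
The ring $B[u^{\pm 1}]_0$ is the underlying ungraded ring of $B$: both constructions preserve sifted colimits, and they agree on $\Poly^\Z$.

\begin{Lem}
	\label{Lem:Unit}
	For any map $\Z[u^{\pm 1}] \to E$ of graded rings, the induced map $E_0[u^{\pm 1}] \to E$ is an equivalence.
\end{Lem}

\begin{proof}
	By (\ref{Eq:Kunneth}), in degree $d$ this is the map $E_0 \to E_d$ given by multiplication with $u^{-d}$. Multiplication with $u^d$ is an inverse.
\end{proof}

\section{Equivariant geometry}
\label{Sec:Equivariant}

\subsection{The nerve of $\G_m$}
Let $L$ be the discrete cosimplicial graded ring with
\begin{align*}
	L^n \coloneqq \Z[u_0^{\pm 1},\dots,u_n^{\pm 1}], \qquad \deg u_i = -1,
\end{align*}
on which $\alpha: [m] \to [n]$ acts by $u_i \mapsto u_{\alpha(i)}$. Put $C \coloneqq L_0$. With $t_i \coloneqq u_i/u_{i-1}$ we have
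\begin{equation}
	\label{Eq:LC}
	C^n = \Z[t_1^{\pm 1},\dots,t_n^{\pm 1}] \qquad \text{and} \qquad L^n = C^n[u_0^{\pm 1}].
\end{equation}
A map from $C^n$ to a discrete ring is a family of units $g_{ij}$, the images of the $u_j/u_i$, such that $g_{ij}g_{jk} = g_{ik}$. Thus $\Spec C$ is the nerve $[n] \mapsto \G_m^n$ of the group $\G_m$.

\subsection{Group actions}
A \textit{$\G_{m,S}$-scheme affine over $S$} is a simplicial object $X$ in schemes affine over $S$, together with a map $X \to S \times \Spec C$, such that the vertex $0 \in [n]$ induces an equivalence $X_n \simeq X_0 \times \G_m^n$ for every $n$. Morphisms are maps of simplicial objects over $S \times \Spec C$.

This is the notion of \cite[\S 3.2, \S 3.4]{HekkingGraded}, where $X$ is described as a groupoid object over the nerve with $X_1 \simeq X_0 \times \G_m$. Indeed, given our condition for $n=1$, the conditions for $n>1$ are the Segal conditions. Morphisms in $X$ are then invertible, because $(g,h) \mapsto (g,gh)$ is an automorphism of $\G_m^2$.

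Passing to algebras of functions gives the opposite category:

\begin{Def}
	\label{Def:Coaction}
	The category $\Alg^{\G_m}(S)$ is the full subcategory of $\Fun(\bDelta,\Alg(S))_{\OO_S \otimes C/}$ spanned by those $\cA$ for which the vertex $0$ induces equivalences $\cA^0 \otimes C^n \simeq \cA^n$ for all $n$. We put $\Alg^{\G_m} \coloneqq \Alg^{\G_m}(\Spec \Z)$.
\end{Def}

We note two consequences. First, a morphism in $\Alg^{\G_m}$ is invertible as soon as it is so in level $0$. Second, the inclusion $[n] \subset [n+1]$ preserves the vertex $0$. By pasting pushouts, it therefore induces an equivalence
\begin{equation}
	\label{Eq:Cocart}
	A^n \otimes_{C^n} C^{n+1} \simeq A^{n+1}
\end{equation}
for every $A \in \Alg^{\G_m}$.

\section{Graded algebras and $\G_m$-actions}
\label{Sec:Proof}
We work over $\Z$ until \S \ref{Par:Glob}.

\subsection{The adjunction}
For a graded ring $B$ and a cosimplicial ring $A$ under $C$, put
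\begin{align*}
	\Phi(B) \coloneqq (B \otimes L)_0 \qquad \text{and} \qquad \Psi(A) \coloneqq \lim_{\bDelta} (A \otimes_C L),
\end{align*}
where the limit is taken in $\Alg^\Z$.

\begin{Prop}
	\label{Prop:Adj}
	These formulas define an adjunction $\Phi: \Alg^\Z \rightleftarrows \Alg^{\G_m} : \Psi$, and the left adjoint $\Phi$ is conservative.
\end{Prop}

\begin{proof}
	We have adjunctions, with left adjoints on top,
	\begin{center}
		\begin{tikzcd}[column sep=large]
			\Alg^\Z \arrow[r, shift left, "(-) \otimes L"] & \Fun(\bDelta,\Alg^\Z)_{L/} \arrow[l, shift left, "\lim"] \arrow[r, shift right, "(-)_0"'] & \Fun(\bDelta,\Alg)_{C/}. \arrow[l, shift right, "(-) \otimes_C L"']
		\end{tikzcd}
	\end{center}
	The one on the right is an equivalence. Indeed, by (\ref{Eq:LC}) its unit and counit in level $n$ are the maps $A^n \to A^n[u_0^{\pm 1}]_0$ and $E^n_0[u_0^{\pm 1}] \to E^n$, which are invertible by (\ref{Eq:Sum}) and Lemma \ref{Lem:Unit}. Composing gives $\Phi \dashv \Psi$.

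	By (\ref{Eq:LC}) and (\ref{Eq:Kunneth}), we have
	\begin{align*}
		\Phi(B)^n \simeq (B[u_0^{\pm 1}] \otimes C^n)_0 \simeq \Phi(B)^0 \otimes C^n,
	\end{align*}
	so $\Phi$ lands in the full subcategory $\Alg^{\G_m}$. It is conservative because $\Phi(B)^0 \simeq \bigoplus_e B_e$ by (\ref{Eq:Sum}).
\end{proof}

\begin{Rem}
	The ring $\Phi(B)^0$ is the underlying ring of $B$. For $B$ discrete and $b \in B_e$, the coface $d^0$ sends $bu_0^e$ to $bu_1^e = (bu_0^e)t_1^e$, which is the classical coaction. So $\Phi$ is the colimit-preserving extension of the classical construction on $\Poly^\Z$. In other words, it is the functor defined in \cite[\S 4.1]{HekkingGraded}.
\end{Rem}

\subsection{The counit is invertible}
The next lemma is the argument of \S \ref{Par:Classical}.

\begin{Lem}
	\label{Lem:Finite}
	Let $(M_e)_{e}$ be a family of cosimplicial connective modules. Suppose that the projection $q: \lim \bigoplus_e M_e \to \bigoplus_e M_e^0$ is injective on homotopy groups. Then the canonical map
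	\begin{align*}
		\gamma: \bigoplus\nolimits_e \lim M_e \to \lim \bigoplus\nolimits_e M_e
	\end{align*}
	is an equivalence.
\end{Lem}

\begin{proof}
	Write $i_e$ and $p_e$ for the maps on limits induced by the inclusion of, and the projection onto, the summand $M_e$. Homotopy groups commute with direct sums, and $p_e\gamma$ is the $e$-th projection. Hence $\gamma$ is injective on homotopy groups.

	Let $x \in \pi_k \lim \bigoplus_e M_e$. Then $q(x) \in \bigoplus_e \pi_k M_e^0$ is supported on a finite set $F$ of indices. Therefore $x$ and $\sum_{e \in F} i_ep_e(x)$ have the same image under $q$, and so they are equal. Thus $x$ lies in the image of $\gamma$.
\end{proof}

\begin{Prop}
	\label{Prop:Counit}
	The adjunction $\Phi \dashv \Psi$ is an adjoint equivalence.
\end{Prop}

\begin{proof}
	It is enough to show that the counit is invertible. Indeed, a triangle identity then shows that $\Phi$ inverts the unit, and $\Phi$ is conservative.

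	Let $A \in \Alg^{\G_m}$. Put $E \coloneqq A \otimes_C L$ and $B \coloneqq \Psi(A)$, with limiting cone $\lambda: B \to E$. The counit at $A$ is the degree-zero part of the map $\epsilon: B \otimes L \to E$ given by $\lambda$ and by the structure map of $E$. As the counit is a morphism in $\Alg^{\G_m}$, we only have to consider level $0$.

	The inclusions $[n] \subset [n] \sqcup \{\infty\} \supset \{\infty\}$ induce maps $\delta: E \to E^+$ and $\kappa: E^0 \to E^+$. Let $\theta: E \otimes L^0 \to E^+$ be given by $\delta$ on $E$, and by $L^0 \to E^0 \xrightarrow{\kappa} E^+$ on $L^0$. In level $n$, it sends the variable of $L^0$ to $u_{n+1}$. It is an equivalence, because by (\ref{Eq:Cocart})
	\begin{align*}
		E^n[u_{n+1}^{\pm 1}] \simeq A^n \otimes_{C^n} L^{n+1} \simeq A^{n+1} \otimes_{C^{n+1}} L^{n+1} = E^{n+1}.
	\end{align*}
	Consider the following square of cosimplicial graded rings, whose top row is constant.
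	\begin{center}
		\begin{tikzcd}
			B \otimes L^0 \arrow[r, "\epsilon^0"] \arrow[d, "\lambda \otimes \id"'] & E^0 \arrow[d, "\kappa"] \\
			E \otimes L^0 \arrow[r, "\theta", "\simeq"'] & E^+
		\end{tikzcd}
	\end{center}
	Since $B \otimes L^0$ is a coproduct, we can check commutativity on each factor. On $L^0$ it holds by definition of $\theta$. On $B$, both composites are the restriction of the cone $\lambda$ along $[n] \mapsto [n] \sqcup \{\infty\}$.

	By \ref{F:Shift}, the maps $\theta$ and $\kappa$ give an equivalence $\lim (E \otimes L^0) \simeq E^0$. Under this equivalence:
	\begin{enumerate}[label=(\roman*)]
		\item the canonical map $(\lim E) \otimes L^0 \to \lim (E \otimes L^0)$ becomes $\epsilon^0$;
		\item the projection $\lim (E \otimes L^0) \to E^0 \otimes L^0 \simeq E^1$ becomes $\kappa^0 = d^0: E^0 \to E^1$.
	\end{enumerate}
	By (\ref{Eq:Sum}), the degree-zero parts of the maps in (i) and (ii) are the maps $\gamma$ and $q$ of Lemma \ref{Lem:Finite}, for the family $M_e \coloneqq E_e$. The codegeneracy $s^0$ is a retraction of $d^0$, so $q$ is injective on homotopy groups. Hence $\epsilon^0$ is an equivalence in degree zero, as required.
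\end{proof}

\subsection{Globalizing}
\label{Par:Glob}

\begin{Thm}
	\label{Thm:Equiv}
	For every scheme $S$, the functor $\Phi$ induces an equivalence
	\begin{align*}
		\Phi_S: \Alg^\Z(S) \to \Alg^{\G_m}(S),
	\end{align*}
	natural in $S$.
\end{Thm}

\begin{proof}
	Let $R$ be a ring. By (\ref{Eq:Kunneth}) we have $\Phi(R) \simeq R \otimes C$, naturally in $R$. A cosimplicial $R$-algebra under $R \otimes C$ is the same as a cosimplicial ring under $R \otimes C$. So Proposition \ref{Prop:Counit} gives equivalences
	\begin{align*}
		\Alg^\Z_R = (\Alg^\Z)_{R/} \simeq (\Alg^{\G_m})_{\Phi(R)/} \simeq \Alg^{\G_m}(\Spec R).
	\end{align*}
	These are natural with respect to restriction of scalars. Passing to left adjoints, they are natural with respect to base change.

	Now take the limit over all $\Spec R \to S$. On the left we get $\Alg^\Z(S)$ by definition. On the right we get $\Alg^{\G_m}(S)$. Indeed, $\Fun(\bDelta,-)$ and the formation of coslices commute with limits of categories, and the maps in Definition \ref{Def:Coaction} are invertible in $\Alg(S) = \lim \Alg_R$ if and only if they are so in each $\Alg_R$. Naturality in $S$ follows from naturality in $R$.
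\end{proof}

\begin{Rem}
	Let $M$ be any abelian group. Replace $\Z[u^{\pm 1}]$ throughout by the group ring $\Z[M]$, with $u^m$ in degree $-m$. The same proof then identifies $M$-graded algebras with relatively affine schemes with an action of the diagonalizable group $\Spec \Z[M]$. This extension is also discussed in \cite{SahaiDerived}.
\end{Rem}

\section{Projective spectra and Rees algebras}
\label{Sec:Rep}

\subsection{Projective spectra}
Let $\BB$ be an $\N$-graded, quasi-coherent $\OO_S$-algebra such that $\pi_0\BB$ is generated by $\pi_0\BB_1$. Regard it as $\Z$-graded, so that $\G_{m,S}$ acts on $\Spec \BB$. Let $V(\BB_+)$ be the vanishing locus of the elements of positive degree. The following is \cite[Thm.\ 5.1.3]{HekkingGraded}. The argument given there is already short, and we follow it.

\begin{Thm}
	The stack $\Proj \BB \coloneqq [(\Spec \BB \smallsetminus V(\BB_+))/\G_{m,S}]$ is a scheme.
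\end{Thm}

\begin{proof}
	We may assume that $S$ is affine, so that $\BB$ is given by a graded ring $B$. A point $f \in B_1$ is a map $\Z[x] \to B$ with $\deg x = 1$. Put $B_f \coloneqq B \otimes_{\Z[x]} \Z[x^{\pm 1}]$. The $\Spec B_f$ form an invariant open cover of $\Spec B \smallsetminus V(B_+)$, so their quotients form an open cover of $\Proj \BB$. Lemma \ref{Lem:Unit} with $u = x^{-1}$ gives $\Spec B_f \simeq \Spec ((B_f)_0) \times \G_m$, where the action is by translation on the second factor. The quotient is the affine scheme $\Spec ((B_f)_0)$.
\end{proof}

\subsection{Surjections}
For a ring $A$ and a point $a \in A$, put $A/(a) \coloneqq A \otimes_{A[x]} A$, where $x$ is sent to $a$ and to $0$. For an $A$-algebra $A'$, the space $\Alg_A(A/(a),A')$ consists of the paths in $A'$ from the image of $a$ to $0$.

The next lemma is known, see \cite[\S 3]{MaoRevisiting}. Its relevance to Rees algebras is pointed out in the introduction of \cite{BenBassatBlowups}, and it is used for a similar purpose in \cite{ClausenComplex}. We include a direct proof.

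\begin{Lem}
	\label{Lem:Sur}
	Let $A \to B$ be surjective on $\pi_0$. Then $B$ lies in the subcategory of $\Alg_A$ generated under colimits by the $A/(a)$, for $a \in A$.
\end{Lem}

\begin{proof}
	Let $\FFF \subset \Alg_A$ be the closure of the $A/(a)$ under finite colimits. Its objects are compact, and their structure maps are surjective on $\pi_0$. Let $B'$ be the filtered colimit $\colim_{F \in \FFF_{/B}} F$. For $F_0 \in \FFF$, the map $B' \to B$ induces an equivalence
	\begin{align*}
		\Alg_A(F_0,B') \simeq \colim_{F \in \FFF_{/B}} \Alg_A(F_0,F) \simeq \Alg_A(F_0,B),
	\end{align*}
	since a presheaf on $\FFF$ is the colimit of the representables over it.

	Let $I'$ and $I$ be the fibres of $A \to B'$ and $A \to B$. For $F_0 = A/(a)$, the equivalence above says that the map of underlying spaces $I' \to I$ is an equivalence on fibres over $a$. This holds for all $a \in A$, and both modules are connective by surjectivity. So $I' \simeq I$, and hence $B' \simeq B$.
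\end{proof}

\subsection{The Rees algebra of a closed immersion}
Let $Z \to X$ be a closed immersion of schemes, and let $s$ be the coordinate on $\A^1$, placed in degree $-1$. Write $\zeta: B\G_{m,X} \to [\A^1_X/\G_{m,X}]$ for the zero section, and $\Res_\zeta$ for the right adjoint to pulling back stacks along $\zeta$. The stack $D_{Z/X}$ is the pullback of $\Res_\zeta(Z \times B\G_m)$ to $\A^1_X$. This definition is from \cite[\S 6.3]{HekkingGraded}, where the idea is credited to Rydh, and it is developed much further in \cite{HekkingDeformation}. The following is \cite[Thm.\ 6.3.3]{HekkingGraded}.

\begin{Thm}
	The morphism $D_{Z/X} \to \A^1_X$ is affine.
\end{Thm}

\begin{proof}
	By adjunction, a lift of $T \to \A^1_X$ to $D_{Z/X}$ is a map $T \times_{\A^1} \{0\} \to Z$ over $X$. We may therefore assume that $X = \Spec A$ and $Z = \Spec B$, and must show that the functor
	\begin{align*}
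		H_B: Q \mapsto \Alg_A(B,Q/(s))
	\end{align*}
	on $\Alg_{A[s]}$ is corepresentable. The assignment $B \mapsto H_B$ sends colimits in $\Alg_A$ to limits, and limits of corepresentable functors are corepresentable. By Lemma \ref{Lem:Sur}, we may thus take $B = A/(a)$. The fibre sequence $Q \xrightarrow{s} Q \to Q/(s)$ then identifies $H_B(Q)$ with the fibre of $s: Q \to Q$ over $a$. This is corepresented by $A[s,v]/(sv-a)$.
\end{proof}

By construction, $D_{Z/X} \to \A^1_X$ is $\G_{m,X}$-equivariant. Theorem \ref{Thm:Equiv} therefore exhibits $D_{Z/X}$ as the spectrum of a graded $\OO_X[s]$-algebra. This is the extended Rees algebra of $Z \to X$.

\end{document}
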